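# A short proof of the penalisation theorem for one-dimensional reflected rough differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard, Tanré and Torres proved that penalised rough differential equations on the line converge, at an explicit rate, to the unique solution of the reflected equation. We prove existence, uniqueness, convergence and the rate in one short argument. In the coordinates given by the unreflected flow, the reflected solution is a running maximum, and the penalised solution solves a scalar ODE and stays close to that maximum. The barrier need only be continuous. The error constant is explicit, which gives convergence rates in every $L^q(\Omega)$ for Gaussian drivers.

## 1. Introduction

Let $\mathbf X$ be a rough path over $\mathbb R^d$ on $[0,T]$, let $\sigma:\mathbb R\to(\mathbb R^d)'$, let $L:[0,T]\to\mathbb R$, and let $y_0\ge L_0$. The *Skorokhod problem* asks for real paths $(Y,K)$ such that

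$$Y_t=y_0+\int_0^t\sigma(Y_s)\,d\mathbf X_s+K_t,\tag{1}$$

$$Y\ge L,\qquad K_0=0,\qquad K\text{ is non-decreasing},\qquad \int_0^T(Y_s-L_s)\,dK_s=0.\tag{2}$$

The *penalised equations* are, for $n\ge1$,

$$Y^n_t=y_0+\int_0^t\sigma(Y^n_s)\,d\mathbf X_s+K^n_t,\qquad K^n_t=\int_0^t\psi_n(Y^n_s-L_s)\,ds,\tag{3}$$

where, with $y_\pm=\max(\pm y,0)$,

$$(ny_--\tfrac12)_+\le\psi_n(y)\le ny_-.\tag{4}$$

### Known results

The main theorem of Richard, Tanré and Torres [RTT, Theorem 2.7] makes these assumptions:

- $\mathbf X$ is a geometric $\beta$-Hölder rough path, with $\beta\in(\frac13,1)\setminus\{\frac12\}$.
- $L$ is $\alpha$-Hölder, with $\alpha>\frac12\vee(1-\beta)$, and $\sigma\in C_b^4$.
- The $\psi_n$ satisfy (4), are smooth and non-increasing with bounded derivatives, and increase with $n$.

It states that $(Y^n,K^n)$ converges uniformly to the solution $(Y,K)$ of (1)–(2), and that $Y$ is $\beta$-Hölder. Their Theorem 2.6 gives uniqueness for $\sigma\in C_b^3$, and their Theorem 2.8 gives $0\le Y-Y^n\le Cn^{-\beta}$. For Gaussian drivers, their Theorems 2.10 and 2.11 give convergence in $L^q(\Omega)$ and moments of the *logarithm* of the error constant.

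Existence for reflected rough equations goes back to Aida [A]. Uniqueness is due to Falkowski and Słomiński [FSł] in the Young case, and to Deya, Gubinelli, Hofmanová and Tindel [DGHT] in the one-dimensional rough case with $L=0$. Allan, Liu and Prömel [ALP] allow càdlàg drivers and barriers of finite $p$-variation. They prove existence by Schauder's theorem and one-dimensional uniqueness by a short contradiction argument. Gassiat [G] showed that uniqueness fails in dimension two.

The shortest earlier route I know to the penalisation theorem is the proof in [RTT], with uniqueness taken from [ALP]. It first constructs a monotone limit of the $Y^n$. It then proves rough path estimates uniform in $n$, shows that the limit is continuous, applies Dini's theorem, and passes to the limit in the rough integral. The rate further requires estimates on differences of controlled paths, the rough Grönwall lemma, and an iteration over crossing times.

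### What is new

The proof in Section 3 needs none of these steps. It consists of one change-of-variables lemma, proved by the mean value theorem, followed by elementary calculus. It also gives more:

1. The reflected solution has an explicit formula, valid for every continuous barrier.
2. Convergence holds for $\sigma\in C_b^3$ and all continuous $\psi_n$ satisfying (4), including $\psi_n(y)=ny_-$.
3. For Gaussian drivers, the error constant itself has all moments. For fractional Brownian motion the $L^q$ error is $O(n^{-H}\sqrt{\log n})$.
4. The argument applies to drivers of arbitrary roughness.

One correction to the statement in [RTT] is necessary. Its hypotheses allow $\frac12<\alpha<\beta$, and in that case both $Y\in C^\beta$ and the rate $n^{-\beta}$ can fail (Section 4.1). We prove both with the sharp exponent $\alpha\wedge\beta$. This equals $\beta$ in every other case of [RTT], including the whole rough range $\beta<\frac12$.

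### Origin of the ideas

Conjugation by the flow is the method of Doss [Do] and Sussmann [Su], used for rough equations by Friz and Oberhauser [FO]. In [RTT] it is applied to the penalised equation only. Li, Zhang and Zhang [LZZ] conjugate both the barrier and the reflection term for backward stochastic equations with rough drivers, whose solutions they obtain through smooth approximation. The running maximum is Skorokhod's [Sk], and describing solutions by their local Euler expansion is Davie's idea [Da].

The observation made here is that the Euler expansion justifies the conjugation directly for *every* controlled solution of (1) with $K$ of bounded variation. So the reflected equation can be solved first, and the penalised solutions compared with a known path.

## 2. Setting and statement

Write $f_{s,t}=f_t-f_s$ for a path $f$. The symbol $\sum_\pi$ denotes a sum over the intervals $[s,t]$ of a partition $\pi$. Limits of such sums are taken as the mesh tends to $0$. A two-parameter function $R$ has finite $q$-variation if $\sup_\pi\sum_\pi|R_{s,t}|^q<\infty$.

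Fix $p\in[1,3)$, a continuous weakly geometric $p$-rough path $\mathbf X=(X,\mathbb X)$, and $\sigma\in C_b^3$. If $p<2$, all terms containing $\mathbb X$ are omitted and integrals are Young integrals. Put

$$w(s,t)=\|X\|^p_{p\text{-var};[s,t]}+\|\mathbb X\|^{p/2}_{p/2\text{-var};[s,t]},\qquad \theta=\frac{\lfloor p\rfloor+1}{p}>1.$$

The function $w$ is continuous, superadditive and zero on the diagonal. Hence $\sum_\pi w(s,t)^\theta$ is bounded over all partitions and tends to $0$. For a $\beta$-Hölder rough path, take $p=1/\beta$; then $w(s,t)\le C(t-s)$.

The *Euler increment* is

$$E_{s,t}(y)=\sum_i\sigma_i(y)X^i_{s,t}+\sum_{i,j}\sigma_i(y)\sigma_j'(y)\,\mathbb X^{ij}_{s,t}.$$

Call $Y$ *admissible* if it is continuous, has finite $p$-variation and, when $p\ge2$, the remainder $Y_{s,t}-\sigma(Y_s)X_{s,t}$ has finite $p/2$-variation. For $p\ge 2$ this says that $(Y,\sigma(Y))$ is controlled by $X$. Solutions of (1) and (3) are required to be admissible, as in [RTT, Definition 2.4].

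We use three standard facts. They involve no reflection, drift or penalisation, and they hold in every dimension.

**(A) The integral** ([Y] for $p<2$; [Gu] and [FSh, Theorem 31] for $p\ge2$). For admissible $Y$, the integral $I_t=\int_0^t\sigma(Y)\,d\mathbf X$ exists as the limit of the sums of Euler increments along $Y$. It is continuous, and the sewing estimate gives

$$\sum_\pi|I_{s,t}-E_{s,t}(Y_s)|\to0.$$

**(B) Davie's estimates** [FV, Theorem 10.14 and Corollary 10.15]. Let $U_t(z)$ be the solution of $dU=\sigma(U)\,d\mathbf X$ with $U_0(z)=z$. There is $C=C(p,\sigma)$ such that, for all $z$ and all $s\le t$,

$$|U_t(z)-U_s(z)|\le C\big(w(s,t)^{1/p}\vee w(s,t)\big),\tag{5}$$

$$|U_t(z)-U_s(z)-E_{s,t}(U_s(z))|\le Cw(s,t)^\theta.\tag{6}$$

**(C) The flow** [FV, Proposition 11.11]. Each $U_t$ is a $C^1$ diffeomorphism. The maps $U_t(z)$, $U_t^{-1}(z)$ and $J_t(z):=\partial_zU_t(z)$ are continuous in $(t,z)$. The derivatives of $U_t$ and $U_t^{-1}$ are bounded in terms of $p$, $\sigma$ and an upper bound for $w(0,T)$. If $\sigma\in C_b^4$, then $\partial_zJ$ exists and is bounded.

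Since $J_0=1$ and $J$ is continuous and never vanishes, $J$ is positive. Thus each $U_t$ is increasing. Let $M\ge1$ be the least constant such that

$$M^{-1}\le J_t(z)\le M\qquad\text{for all }t,z.$$

Finally, set

$$\rho(h)=\sup_{|t-s|\le h,\ z\in\mathbb R}\big(|L_t-L_s|+|U_t(z)-U_s(z)|\big).$$

If $L$ is continuous, (5) shows that $\rho(h)\to0$ as $h\to0$.

**Theorem.** *Let $\mathbf X$ and $\sigma\in C_b^3$ be as above. Let $L$ be continuous, let $y_0\ge L_0$, and let the $\psi_n$ be continuous and satisfy (4). Define*

$$\ell_t=U_t^{-1}(L_t),\qquad Z_t=y_0\vee\max_{s\le t}\ell_s.$$

**(i)** *The Skorokhod problem (1)–(2) has exactly one solution, namely*

$$Y_t=U_t(Z_t),\qquad K_t=\int_0^tJ_s(Z_s)\,dZ_s.$$

*It satisfies $|Y_{s,t}|\le2M^2\rho(t-s)$ and $K_{s,t}\le M^2\rho(t-s)$ for $s\le t$.*

**(ii)** *Equation (3) has a solution on $[0,T]$. The solution is unique if $\sigma\in C_b^4$ and $\psi_n$ is locally Lipschitz.*

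**(iii)** *For any choice of solutions of (3), $K^n\to K$ uniformly, and*

$$0\le Y_t-Y^n_t\le2M^4\rho(1/n)+\frac{M^2}{2n}\qquad(0\le t\le T).\tag{7}$$

**(iv)** *Suppose that $\mathbf X$ is $\beta$-Hölder, with $\beta=1/p$, and that $L$ is $\alpha$-Hölder. Then $Y$ and $K$ are $(\alpha\wedge\beta)$-Hölder, and $0\le Y-Y^n\le Cn^{-(\alpha\wedge\beta)}$. Each $Y^n$ is $\beta$-Hölder and, if $\beta\le\frac12$, its remainder $Y^n_{s,t}-\sigma(Y^n_s)X_{s,t}$ is $O((t-s)^{2\beta})$.*

This contains Theorems 2.6, 2.7 and 2.8 of [RTT], with the correction noted above. It also contains the well-posedness of (3) in the class of Hölder controlled paths used there.

## 3. Proof

### Step 1. The change of variables

**Lemma.** *Let $Y$ be a continuous path with $Y_0=y_0$, and put $V_t=U_t^{-1}(Y_t)$. Let $K$ be continuous and of bounded variation, with $K_0=0$. The following are equivalent.*

*(a) $Y$ is admissible and (1) holds.*

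*(b) $\sum_\pi|Y_{s,t}-E_{s,t}(Y_s)-K_{s,t}|\to0$.*

*(c) $V$ has bounded variation and $K_t=\int_0^tJ_r(V_r)\,dV_r$ for all $t$.*

*Proof.* The path $V$ is continuous by (C). Write

$$Y_{s,t}=\big[U_t(V_s)-U_s(V_s)\big]+\big[U_t(V_t)-U_t(V_s)\big].$$

Apply (6) to the first bracket and the mean value theorem to the second. For some $\xi=\xi(s,t)$ between $V_s$ and $V_t$, this gives

$$\big|Y_{s,t}-E_{s,t}(Y_s)-J_t(\xi)V_{s,t}\big|\le Cw(s,t)^\theta.\tag{8}$$

Therefore (b) is equivalent to

$$\sum_\pi|J_t(\xi)V_{s,t}-K_{s,t}|\to0.\tag{9}$$

*(c) implies (b).* We have $J_t(\xi)V_{s,t}-K_{s,t}=\int_s^t\big(J_t(\xi)-J_r(V_r)\big)\,dV_r$. The integrand tends to $0$ uniformly with the mesh, because $J$ is uniformly continuous on compact sets. This proves (9).

*(b) implies (c).* By (9) and $J\ge M^{-1}$, we have $\limsup\sum_\pi|V_{s,t}|\le M\|K\|_{1\text{-var}}$. These sums increase under refinement, so $V$ has bounded variation. By the previous paragraph, (9) also holds with $\widetilde K=\int_0^\cdot J_r(V_r)\,dV_r$ in place of $K$. Hence $\sum_\pi|K_{s,t}-\widetilde K_{s,t}|\to0$, and $K=\widetilde K$.

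*(a) implies (b).* This is (A), since $Y_{s,t}-K_{s,t}=I_{s,t}$.

*(b) and (c) imply (a).* By (8),

$$|Y_{s,t}-E_{s,t}(Y_s)|\le M|V_{s,t}|+Cw(s,t)^\theta.\tag{10}$$

So the left side has finite $1$-variation, and hence finite $q$-variation for every $q\ge1$. The two terms of $E_{s,t}(Y_s)$ are $O(|X_{s,t}|)$ and $O(|\mathbb X_{s,t}|)$, so $Y$ is admissible. Now (b) and (A) give $\sum_\pi|(Y-I-K)_{s,t}|\to0$. Thus $Y-I-K$ is constant, which is (1). ∎

### Step 2. The reflected equation

For $s\le t$,

$$|\ell_{s,t}|\le M|U_t(\ell_t)-U_t(\ell_s)|=M|L_{s,t}+U_s(\ell_s)-U_t(\ell_s)|\le M\rho(t-s).\tag{11}$$

Consequently $0\le Z_{s,t}\le M\rho(t-s)$. Also $Z_0=y_0$, since $\ell_0=L_0\le y_0$.

We use the following observation twice.

> $(*)$ If $V$ is continuous and non-decreasing, $V_0=y_0$, and $dV$ gives no mass to $\{V>\ell\}$, then $V\le Z$.

Indeed, suppose $V_t>Z_t$, and let $s<t$ be the last time at which $V_s=Z_t$. On $(s,t]$ we have $V>Z_t\ge\ell$. So $V_t=V_s$, a contradiction.

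In any solution of (1)–(2), $K$ is continuous by (A), so the Lemma applies. Since $U_t$ is increasing and $J>0$, the solutions are exactly the pairs

$$\Big(U_t(V_t),\ \int_0^tJ_s(V_s)\,dV_s\Big),$$

where $V$ satisfies the hypotheses of $(*)$ and $V\ge\ell$.

The path $Z$ has these properties, because it is constant near every time at which $Z_t>\ell_t$. Conversely, any such $V$ satisfies $V\le Z$ by $(*)$. It also satisfies $V\ge Z$, because it is non-decreasing, starts at $y_0$ and dominates $\ell$. This proves existence, uniqueness and the formula.

The bounds in (i) follow from $K_{s,t}\le MZ_{s,t}$ and $|Y_{s,t}|\le MZ_{s,t}+\rho(t-s)$.

### Step 3. The penalised equation

By the Lemma, $Y^n_t=U_t(Z^n_t)$ solves (3) if and only if $Z^n$ solves the ODE

$$\dot Z^n_t=\frac{\psi_n\big(U_t(Z^n_t)-U_t(\ell_t)\big)}{J_t(Z^n_t)},\qquad Z^n_0=y_0.\tag{12}$$

The right side is jointly continuous and grows at most linearly in the state variable. Peano's theorem therefore gives a solution on $[0,T]$. If $\sigma\in C_b^4$ and $\psi_n$ is locally Lipschitz, the right side is locally Lipschitz in the state variable, uniformly in time, so the solution is unique. This proves (ii).

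### Step 4. Convergence and rate

Let $Z^n$ be any solution of (12). By (4), $\dot Z^n\ge0$, and $\dot Z^n=0$ wherever $Z^n\ge\ell$. So $Z^n\le Z$ by $(*)$.

For the lower bound, put

$$\delta=M\rho(1/n),\qquad \varepsilon=M^2\delta+\frac M{2n}.$$

Cutting $[s,t]$ into pieces of length at most $1/n$ and using (11) gives

$$\ell_{s,t}\le\delta+n\delta(t-s).$$

On the other hand, at any time when $\ell-Z^n\ge\varepsilon$, (4) and (12) give

$$\dot Z^n\ge\frac1M\Big(\frac{n\varepsilon}M-\frac12\Big)=n\delta.$$

Suppose that $\ell_t-Z^n_t>\varepsilon$. Since $\ell_0-Z^n_0\le0$, there is a last time $s<t$ at which $\ell_s-Z^n_s=\varepsilon$. Then $\dot Z^n\ge n\delta$ on $[s,t]$, and so

$$\ell_t-Z^n_t=\varepsilon+\ell_{s,t}-Z^n_{s,t}\le\varepsilon+\delta.$$

Thus $Z^n+\varepsilon+\delta$ dominates $\ell$ on all of $[0,T]$. It is non-decreasing and at least $y_0$, so it dominates $Z$. We have proved

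$$0\le Z-Z^n\le\varepsilon+\delta\le2M^3\rho(1/n)+\frac M{2n}.$$

Applying the increasing, $M$-Lipschitz map $U_t$ gives (7).

It remains to treat $K^n$. Put $f_t=J_t(Z_t)$ and $f^n_t=J_t(Z^n_t)$. Then $f^n\to f$ uniformly, $K=\int f\,dZ$, and $K^n=\int f^n\,dZ^n$ by the Lemma. For any $g\in C^1[0,T]$,

$$K^n_t-K_t=\int_0^t(f^n-g)\,dZ^n-\int_0^t(f-g)\,dZ+\int_0^tg\,d(Z^n-Z).$$

The positive measures $dZ^n$ and $dZ$ have mass at most $Z_{0,T}$. Integrating the last term by parts, we obtain

$$\|K^n-K\|_\infty\le\big(\|f^n-g\|_\infty+\|f-g\|_\infty\big)Z_{0,T}+\big(\|g\|_\infty+\|\dot g\|_{L^1}\big)\|Z^n-Z\|_\infty.$$

Let $n\to\infty$, and then let $g\to f$ uniformly. This proves (iii).

In the setting of (iv), (5) gives $\rho(h)\le Ch^{\alpha\wedge\beta}$. The regularity of $Y$ and $K$ and the rate follow from (i) and (iii). Since $Z^n$ is $C^1$, (10) gives $Y^n_{s,t}-E_{s,t}(Y^n_s)=O(t-s)$ for each fixed $n$. This yields the stated regularity of $Y^n$ and completes the proof of the Theorem. ∎

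## 4. Complements

### 4.1 The exponent $\alpha\wedge\beta$ is sharp

Take $\sigma=0$, $y_0=0$ and $L_t=t^\alpha$, with $0<\alpha<1$. Then $Y_t=t^\alpha$, which is not $\beta$-Hölder for any $\beta>\alpha$. Since $Y^n\ge0$, (4) gives $Y^n_t\le n\int_0^ts^\alpha\,ds$. For $n\ge1/T$, it follows that

$$Y_{1/n}-Y^n_{1/n}\ge\frac{\alpha}{1+\alpha}\,n^{-\alpha}.$$

This is the counterexample announced in Section 1.

Now take $d=1$, $\sigma=1$, $y_0=0$, $L=0$ and $X_t=-t^\beta$. Then $Y=0$ and $K_t=t^\beta$. The same computation, applied to $K^n$, gives $Y_{1/n}-Y^n_{1/n}\ge\frac\beta{1+\beta}n^{-\beta}$. So the rate in (iv) cannot be improved in either exponent.

### 4.2 Gaussian drivers

Let $X$ be a continuous centred Gaussian process with i.i.d. components. Assume one of the following.

- The paths of $X$ have finite $p$-variation almost surely, for some $p<2$.
- The covariance has finite two-dimensional $r$-variation for some $r\in[1,\frac32)$. In this case, fix $p\in(2r,3)$ and let $\mathbf X$ be the natural lift.

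Cut $[0,T]$ from left to right into $N+1$ intervals, so that the homogeneous $p$-variation norm of $\mathbf X$ is $1$ on the first $N$ intervals and at most $1$ on the last. We use two known facts.

**(D)** The variable $w(0,T)^{1/p}$ has a Gaussian tail. This is Fernique's theorem in the first case and [FV, Theorem 15.33] in the second.

**(E)** $\mathbb E\,e^{cN}<\infty$ for all $c$. In the first case this follows from (D), since $N\le w(0,T)$ and $p<2$. In the second it follows from the bound $\mathbb P(N>k)\le C\exp(-c_0k^{2/r})$, with $c_0>0$, of Cass, Litterer and Lyons [CLL, Section 6].

**Corollary.** *Let $\sigma\in C_b^4$, and let the $\psi_n$ be locally Lipschitz and satisfy (4). Let $L$ be a continuous process with $L_0\le y_0$, such that $\|L-L_0\|_\infty$ has all moments. Let $1\le q<\infty$.*

*(a) $\mathbb E\|Y-Y^n\|_\infty^q\to0$.*

*(b) If the $\beta$-Hölder seminorms of $\mathbf X$ and $L$ have all moments, where $\beta=1/p$, then*

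$$\mathbb E\Big[\sup_{n\ge1}\big(n^\beta\|Y-Y^n\|_\infty\big)^q\Big]<\infty.$$

*(c) If $X$ is a fractional Brownian motion with Hurst index $H\in(\frac13,1)$, and the $H$-Hölder seminorm of $L$ has all moments, then*

$$\big(\mathbb E\|Y-Y^n\|_\infty^q\big)^{1/q}\le C_q\,n^{-H}\sqrt{\log n}\qquad(n\ge2).$$

Part (b) removes the logarithm from [RTT, Theorem 2.11], under the moment bounds used in its proof. For $H=\frac12$, the rate in (c) is the one obtained for reflected diffusions by Słomiński [Sł].

*Proof.* Apply (C) on each of the $N+1$ intervals. The flow property and the chain rule give $M\le M_0^{N+1}$, with $M_0=M_0(p,\sigma)$ deterministic. By (E), $M$ has all moments.

(a) By (5) and (D), $\rho(T)$ has all moments. Apply dominated convergence in (7).

(b) By (5), $\sup_nn^\beta\rho(1/n)$ has all moments. Apply the Cauchy–Schwarz inequality in (7).

(c) Choose $p\in(1/H,3)$, with $p<2$ if $H>\frac12$. For $H\le\frac12$, the covariance assumption holds with $r=1/(2H)$ [FV, Chapter 15]. We may take $X$ to be defined on $[0,\infty)$. Set

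$$\eta_n=\max_{0\le k\le nT}w\Big(\frac kn,\frac{k+2}n\Big)^{1/p}.$$

By self-similarity and stationarity of increments, each term in this maximum has the law of $(2/n)^Hw(0,1)^{1/p}$. By (D) and a union bound, $\|\eta_n\|_{L^m}\le C_mn^{-H}\sqrt{\log n}$ for every finite $m$.

Every subinterval of $[0,T]$ of length at most $1/n$ lies in one of the intervals above. So (5) gives

$$\rho(1/n)\le\|L\|_Hn^{-H}+C(\eta_n+\eta_n^p).$$

Insert this in (7) and apply the Cauchy–Schwarz inequality. ∎

### 4.3 Arbitrary roughness

Let $\mathbf X$ be a continuous weakly geometric $p$-rough path for any $p\ge1$. Put $m=\lfloor p\rfloor$ and $w(s,t)=\|\mathbf X\|^p_{p\text{-var};[s,t]}$, and use the Euler increment of order $m$:

$$E_{s,t}(y)=\sum_{k=1}^m\ \sum_{i_1,\dots,i_k}\big[(\sigma_{i_1}\partial_y)\cdots(\sigma_{i_{k-1}}\partial_y)\sigma_{i_k}\big](y)\,\mathbf X^{i_1\dots i_k}_{s,t}.$$

In the manner of Davie, take condition (b) of the Lemma as the meaning of equations (1) and (3). By the Lemma, this agrees with the usual meaning in the setting of Section 2.

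Then *parts (i)–(iii) of the Theorem hold for every $p\ge1$, with $C_b^{m+1}$ and $C_b^{m+2}$ in place of $C_b^3$ and $C_b^4$.* Indeed, the results of [FV] cited in (B) and (C) hold for every $p$ under these assumptions. The equivalence of (b) and (c) in the Lemma uses only (B) and (C). The proof of (i)–(iii) uses only these two facts and that equivalence.
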